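\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sq}{Sos}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Tr}{tr}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\sym}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tPos}{\widetilde{\Pos}}
\newcommand{\tSq}{\widetilde{\Sq}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
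\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Few cross-positive maps are completely cross-positive]{A short proof that few cross-positive maps\\[1mm] are completely cross-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cross-positive map on real $n\times n$ matrices gives rise to a biquadratic form that is nonnegative on pairs of orthogonal vectors. For a completely cross-positive map this form is a sum of squares on such pairs. Klep, \v Sivic and Zalar proved that the volume radii of the natural sections of these two cones of forms have ratio at most $c/\sqrt n$, where $c\approx363$. Most of their proof is devoted to a reverse H\"older inequality on a Stiefel manifold.

Here the theorem is proved with $c=16$ and without that inequality. Volumes are measured in the Euclidean structure of Gram matrices, where a single Gaussian comparison controls both cones. The separate estimates of the two volumes in the $L^2$ metric are recovered as well, with better constants.
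\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work in the space $M_n(\RR)$ of real $n\times n$ matrices, with the scalar product $\langle B,C\rangle=\Tr(C^TB)$. A linear map $A:M_n(\RR)\to M_n(\RR)$ that commutes with transposition is called \textbf{$\ast$-linear}. Such a map is \textbf{cross-positive} if
\[
U,V\succeq0,\quad \langle U,V\rangle=0\qquad\Rightarrow\qquad\langle A(U),V\rangle\geq0,
\]
and \textbf{completely cross-positive} if $I_k\otimes A$ is cross-positive on $M_k(\RR)\otimes M_n(\RR)$ for all $k\in\NN$. These two classes consist of the generators of positive and of completely positive semigroups, respectively \cite{SV70}. Cross-positive maps also occur as drifts of affine processes \cite{CFMT11,KOST}.

Klep, \v Sivic and Zalar \cite{KSZ} showed that the second class fills only a tiny part of the first when $n$ is large. They use the method of Blekherman \cite{Ble06,BB05}, which had been extended to multihomogeneous forms in \cite{Erg18,KMSZ19}. Volumes are taken in an $L^2$ metric, so the length of a square $g^2$ is $\|g\|_4^2$, and a reverse H\"older inequality is needed to bound it. In \cite[Section 4.3]{KSZ} that inequality is derived from a table of seventeen integrals over a Stiefel manifold, normal forms for symmetric and skew-symmetric matrices, and an induction based on Muirhead's inequality. We know of no other earlier proof of their theorem.

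The starting point of this note is that a ratio of volumes does not depend on the metric. We use the Hilbert--Schmidt metric on Gram matrices. There a square is a matrix of rank one, whose length equals its trace, so fourth moments of bilinear forms never arise.

From Blekherman's method we keep the comparison of volumes through a mean width and a mean gauge. Hilbert--Schmidt geometry, Gaussian widths and the freedom to choose the Euclidean structure were used for separable states by Szarek \cite{Sza05} and Aubrun and Szarek \cite{AS06}. Building on these papers, Szarek, Werner and \.Zyczkowski \cite{SWZ08} obtained the rate $n^{-1/2}$ for completely positive maps among positive maps on complex matrices. Our contribution is to carry this approach over to the quotient space of forms in which the theorem of \cite{KSZ} is stated. This takes an orthogonal projection and an elementary trace bound, Lemma \ref{lem:trace}. The external tools are the inequalities of Urysohn and of Sudakov--Fernique; no result of \cite{KSZ} is used in the proofs.

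\subsection{Main results and readers' guide}
Section \ref{sec:prelim} recalls the passage from maps to forms and states the two classical inequalities.

The main result is Theorem \ref{thm:main}. It says that the probability $p_n$ for a cross-positive map to be completely cross-positive, defined as in \cite{KSZ} by a ratio of volumes, satisfies
\[
p_n<\Big(\frac{16}{\sqrt n}\Big)^{\binom{n+1}{2}^2-n^2-1}\qquad\text{for all }n\geq3.
\]
This is \cite[Corollaries 4.7 and 4.8]{KSZ} with $16$ in place of a constant greater than $363$. The proof occupies Sections \ref{ssec:gram} and \ref{ssec:proof}.

The last two subsections are not needed for the main result. They show that the intermediate estimates of \cite{KSZ} are not lost. Section \ref{ssec:L2} bounds each of the two volumes in the $L^2$ metric, and Section \ref{ssec:holder} deduces from the trace bound the reverse H\"older inequality, with the constant $\sqrt3$ instead of $\sqrt6$.

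\section{Preliminaries}\label{sec:prelim}

As in \cite[Section 4]{KSZ}, we assume $n\geq3$ throughout. Euclidean norms, including Hilbert--Schmidt norms, are written $|\cdot|$.

\subsection{Cross-positive maps and biquadratic biforms}
Let $\RR[\x,\y]_{k,k}$ be the space of polynomials that are homogeneous of degree $k$ in each of $\x=(\x_1,\ldots,\x_n)$ and $\y=(\y_1,\ldots,\y_n)$. Put
\begin{align*}
\cQ&:=\RR[\x,\y]_{2,2}\big/(\x^T\y)\,\RR[\x,\y]_{1,1},\\
T&:=\{(x,y)\in\RR^n\times\RR^n\colon |x|=|y|=1,\ x^Ty=0\}.
\end{align*}
Thus $\dim\cQ=\binom{n+1}{2}^2-n^2$.

An element of $\cQ$ is determined by its values on $T$. Indeed, let $f\in\RR[\x,\y]_{2,2}$ vanish on $T$, and hence whenever $x^Ty=0$. Division in the variable $\y_1$ gives $\x_1^2f=q\cdot\x^T\y+r$ with $r$ free of $\y_1$. Then $r$ vanishes wherever $x_1\neq0$, so $r=0$ and $\x^T\y$ divides $f$. We therefore regard $\cQ$ as a space of functions on $T$. It contains $1=|x|^2|y|^2$ and the cones
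\begin{align*}
\Pos&:=\{f\in\cQ\colon f\geq0\text{ on }T\},\\
\Sq&:=\{f\in\cQ\colon f\text{ equals a sum of squares of bilinear forms on }T\}.
\end{align*}

For a $\ast$-linear map $A$ set $p_A:=\y^TA(\x\x^T)\y$. Every biquadratic form arises in this way, and $p_A$ determines $A$ on symmetric matrices. The following dictionary, from \cite[Section 2.2]{KSZ}, serves only to interpret the volume estimates. Our proof of (ii) is the usual Choi matrix argument for generators of completely positive semigroups, cf.\ \cite{Cho75,GKS76}.

\begin{proposition}\label{prop:dict}
Let $A:M_n(\RR)\to M_n(\RR)$ be $\ast$-linear. Then:
\begin{enumerate}[\rm(i)]
\item $p_A\in\Pos$ if and only if $A$ is cross-positive;
\item $p_A\in\Sq$ if and only if $A$ agrees on symmetric matrices with a completely cross-positive map.
\end{enumerate}
\end{proposition}

\begin{proof}
For $U=\sum_iu_iu_i^T$ and $V=\sum_jv_jv_j^T$ we have $\langle U,V\rangle=\sum_{i,j}(u_i^Tv_j)^2$ and $\langle A(U),V\rangle=\sum_{i,j}p_A(u_i,v_j)$. This gives (i).

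Let $A$ be completely cross-positive, and let $\omega=\sum_ie_i\otimes e_i$, where $(e_i)$ is the standard basis of $\RR^n$. The quadratic form $z\mapsto\langle(I_n\otimes A)(\omega\omega^T),zz^T\rangle$ is nonnegative on $\omega^\perp$, so it is a sum of squares of linear forms there. For $(x,y)\in T$ the vector $x\otimes y$ lies in $\omega^\perp$, and the form takes the value $p_A(x,y)$ at it. Hence $p_A\in\Sq$.

Conversely, if $p_A=\sum_j(\y^TB_j\x)^2+2(\y^TC\x)(\x^T\y)$, then $A$ agrees on symmetric matrices with $X\mapsto\sum_jB_jXB_j^T+CX+XC^T$. Maps of this shape are cross-positive by (i), and their ampliations have the same shape.
\end{proof}

\subsection{Two classical inequalities}
Let $\cE$ be a Euclidean space of dimension $D$ with unit ball $B_\cE$. For a nonempty compact convex set $K\subseteq\cE$, the \textbf{volume radius}, \textbf{support function} and \textbf{gauge} are
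\[
\vrad K=\Big(\frac{\Vol K}{\Vol B_\cE}\Big)^{1/D},\qquad
h_K(v)=\max_{w\in K}\langle v,w\rangle,\qquad
\|v\|_K=\inf\{t>0\colon v\in tK\}.
\]
Let $\theta$ be uniformly distributed on the unit sphere of $\cE$. \textbf{Urysohn's inequality} \cite[Proposition 4.15]{AS17} states that $\vrad K\leq\EE\,h_K(\theta)$. If $L$ is a compact convex set with $0$ in its interior, then polar coordinates and Jensen's inequality give $\vrad L=(\EE\|\theta\|_L^{-D})^{1/D}\geq1/\EE\|\theta\|_L$. In terms of a standard Gaussian vector $G\in\cE$ and $\kappa:=\EE|G|$, these bounds read
\begin{equation}\label{eq:urysohn}
\vrad K\leq\frac{\EE\,h_K(G)}{\kappa},\qquad\vrad L\geq\frac{\kappa}{\EE\|G\|_L}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:kappa}
D\geq\kappa^2\geq\frac{(\EE|G|^2)^3}{\EE|G|^4}=\frac{D^2}{D+2}>D-2.
\end{equation}

The \textbf{Sudakov--Fernique inequality} \cite[Theorem 7.2.11]{Ver18} states that centered Gaussian processes with $\EE(X_s-X_t)^2\leq\EE(Y_s-Y_t)^2$ for all $s,t\in S$ satisfy $\EE\sup_SX_s\leq\EE\sup_SY_s$. We use it for sets $S\subseteq\{s\in\RR^m\colon|s|\leq R\}$ and $Y_s=\sqrt2\langle\xi,s\rangle$, with $\xi$ standard Gaussian in $\RR^m$. Since $\EE|\xi|\leq\sqrt m$, it gives
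\begin{equation}\label{eq:SF}
\EE(X_s-X_t)^2\leq2|s-t|^2\ \text{ for all }s,t\in S
\qquad\Rightarrow\qquad
\EE\sup_{s\in S}X_s\leq R\sqrt{2m}.
\end{equation}

\section{Volume estimates}\label{sec:vol}

In this section we state the estimates, express the two cones through Gram matrices, and then give the proofs.

\subsection{Estimates}
The group $O(n)$ acts transitively on $T$. Let $\sigma$ be the unique invariant probability measure, and put
\[
\cM:=\Big\{f\in\cQ\colon\int_Tf\,\dd\sigma=0\Big\},\qquad
D:=\dim\cM=\binom{n+1}{2}^2-n^2-1.
\]
The sets compared in \cite{KSZ} are the sections of the two cones by the forms of average $1$, translated to $\cM$:
\[
\tPos:=\{f\in\cM\colon1+f\in\Pos\},\qquad
\tSq:=\{f\in\cM\colon1+f\in\Sq\}.
\]
The convex set $\tPos$ has $0$ in its interior, and it is compact because every nonzero $f\in\cM$ takes a negative value. In view of Proposition \ref{prop:dict}, the \textbf{probability} that a cross-positive map is completely cross-positive is defined in \cite{KSZ} as
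\[
p_n:=\frac{\Vol\tSq}{\Vol\tPos}.
\]
All Lebesgue measures on $\cM$ give the same value of $p_n$.

\begin{theorem}\label{thm:main}
For every $n\geq3$,
\[
\left(\frac{\Vol\tSq}{\Vol\tPos}\right)^{1/D}<\frac{16}{\sqrt n}.
\]
\end{theorem}

For $N=\binom{n+1}{2}^2$ we have $n^{(N-D)/N}\leq n^{4/n^2}\leq2$, so the theorem yields:

\begin{corollary}\label{cor:prob}
For every $n\geq3$,
\[
p_n<\Big(\frac{256}{n}\Big)^{D/2}\leq\Big(\frac{n}{512}\Big)^{-\frac12\binom{n+1}{2}^2}.
\]
Hence $p_n\to0$ as $n\to\infty$.
\end{corollary}

The two volumes can also be estimated one at a time.

\begin{theorem}\label{thm:L2}
If $\cM$ carries the scalar product of $L^2(\sigma)$, then for every $n\geq3$,
\[
\vrad\tSq\leq\frac{4\sqrt2}{n}\qquad\text{and}\qquad\vrad\tPos\geq\frac1{6\sqrt n}.
\]
\end{theorem}

\begin{remark}
In place of $16$, $4\sqrt2$ and $\frac16$, the constants in \cite[Corollary 4.7, Theorem 4.6, Theorem 4.5]{KSZ} are, respectively,
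\[
2^{11/2}\cdot5^2\cdot10^{2/9}\cdot3^{-3/2}\approx363.2,\qquad
24\sqrt6\approx58.8,\qquad
3^3\cdot10^{-20/9}\approx0.162.
\]
So each of those three results follows from its counterpart above.
\end{remark}

\subsection{Gram matrices}\label{ssec:gram}
Let $\cU\subseteq M_n(\RR)$ be the space of matrices of trace zero. Let $\sym(\cU)$ be the space of self-adjoint operators on $\cU$, with the scalar product $\Tr(PP')$. For $B\in\cU$ define $\Pi_B\in\sym(\cU)$ by $\Pi_BZ=\langle Z,B\rangle B$. If $(x,y)\in T$, then $xy^T$ is a unit vector of $\cU$. We call $P\in\sym(\cU)$ a \textbf{Gram matrix} (cf.\ \cite{CLR95}) of the function
\[
f_P(x,y):=\langle P(xy^T),xy^T\rangle=\langle P,\Pi_{xy^T}\rangle,\qquad(x,y)\in T.
\]
Every bilinear form agrees on $T$ with $x^TBy$ for some $B\in\cU$, and its square is $f_{\Pi_B}$. These squares span $\cQ$, since each biquadratic monomial is a product of two bilinear ones. Hence $P\mapsto f_P$ maps $\sym(\cU)$ onto $\cQ$, and it maps the positive semidefinite cone onto $\Sq$.

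The next lemma is the only estimate involving $\sigma$ that Theorem \ref{thm:main} requires.

\begin{lemma}\label{lem:trace}
If $P\in\sym(\cU)$ is positive semidefinite, then
\[
\Tr P\leq(n-1)(n+2)\int_Tf_P\,\dd\sigma.
\]
\end{lemma}

\begin{proof}
By the spectral theorem we may take $P=\Pi_B$, so that $\Tr P=|B|^2$. Put $s=\int_T(x^TBy)^2\,\dd\sigma$. Let $u_1,\ldots,u_n$ be a uniformly random orthonormal basis of $\RR^n$, and let $b_{ij}=u_i^TBu_j$. Fix $i\neq j$, and set $v=(u_i+u_j)/\sqrt2$ and $w=(u_i-u_j)/\sqrt2$. By invariance, each of the pairs $(u_i,u_j)$, $(v,w)$, $(w,v)$ has law $\sigma$. Therefore
\[
\EE\,b_{ij}^2=s,\qquad\EE(b_{ii}-b_{jj})^2=\EE(v^TBw+w^TBv)^2\leq4s.
\]
Since $\sum_ib_{ii}=\Tr B=0$,
\[
|B|^2=\sum_{i,j}b_{ij}^2=\sum_{i\neq j}b_{ij}^2+\frac1n\sum_{i<j}(b_{ii}-b_{jj})^2.
\]
Taking expectations gives $|B|^2\leq n(n-1)s+2(n-1)s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
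Consider the linear surjection
\[
\pi:\sym(\cU)\to\cM,\qquad\pi(P)=f_P-\int_Tf_P\,\dd\sigma.
\]
It restricts to an isomorphism from $\cE:=(\ker\pi)^\perp$ onto $\cM$. Let $K,L\subseteq\cE$ correspond to $\tSq,\tPos$ under this isomorphism, so that $p_n^{1/D}=\vrad K/\vrad L$. Let $G$ be a standard Gaussian vector of $\cE$.

\medskip
\noindent\textbf{Claim.} $\EE\,\lambda_{\max}(G)\leq\sqrt2\,n$ and $\EE\max_Tf_G\leq2\sqrt{2n}$.

\medskip
This is the standard comparison argument for Gaussian matrices, cf.\ \cite{DS01}. Both quantities are expected maxima of $X_u:=\langle Gu,u\rangle=\langle G,\Pi_u\rangle$: the first over all unit vectors $u\in\cU$, the second over those of the form $xy^T$. The orthogonal projection onto $\cE$ does not increase norms, so for unit vectors $u,v\in\cU$,
\[
\EE(X_u-X_v)^2\leq|\Pi_u-\Pi_v|^2=2\big(1-\langle u,v\rangle^2\big)\leq2|u-v|^2.
\]
The first bound now follows from \eqref{eq:SF} with $R=1$ and $m=n^2-1$. If $u=xy^T$ and $v=x'y'^T$, then $\langle u,v\rangle=ab$ with $a=x^Tx'$ and $b=y^Ty'$, and
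\[
1-a^2b^2\leq(1-a^2)+(1-b^2)\leq|x-x'|^2+|y-y'|^2.
\]
So \eqref{eq:SF} also applies to $S=T$, with $R=\sqrt2$ and $m=2n$. This proves the Claim.

\medskip
Let $\cP=\{P\succeq0\colon\int_Tf_P\,\dd\sigma=1\}$, which is compact by Lemma \ref{lem:trace}. Since $\tSq=\pi(\cP)$, the set $K$ is the orthogonal projection of $\cP$ onto $\cE$. The identity operator lies in $\ker\pi$, so $\Tr G=0$ and $\lambda_{\max}(G)\geq0$. By Lemma \ref{lem:trace},
\[
h_K(G)=\max_{P\in\cP}\Tr(GP)\leq(n-1)(n+2)\,\lambda_{\max}(G).
\]
Next, for $t>0$ we have $G\in tL$ if and only if $t+\pi(G)\geq0$ on $T$. Hence
\[
\|G\|_L=\int_Tf_G\,\dd\sigma+\max_T(-f_G).
\]
As $G$ and $-G$ have the same law, $\EE\|G\|_L=\EE\max_Tf_G$. Now \eqref{eq:urysohn} and the Claim give
\begin{equation}\label{eq:KL}
\vrad K\leq\frac{\sqrt2\,n(n-1)(n+2)}{\kappa},\qquad\vrad L\geq\frac{\kappa}{2\sqrt{2n}}.
\end{equation}
Finally, by \eqref{eq:kappa} and $n\geq3$,
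\begin{equation}\label{eq:dim}
4\kappa^2>4(D-2)=n^2(n-1)(n+3)-12>n^2(n-1)(n+2).
\end{equation}
Therefore $\vrad K/\vrad L\leq4n^{3/2}(n-1)(n+2)/\kappa^2<16/\sqrt n$.
\qed

\subsection{Proof of Theorem \ref{thm:L2}}\label{ssec:L2}
We keep the notation of Section \ref{ssec:proof} and write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$. If $P_1,\ldots,P_D$ is an orthonormal basis of $\cE$, then by Bessel's inequality
\[
\sum_i\|\pi(P_i)\|_2^2\leq\sum_i\|f_{P_i}\|_2^2=\int_T\sum_i\langle P_i,\Pi_{xy^T}\rangle^2\,\dd\sigma\leq1.
\]
So the squares of the singular values of $\pi|_\cE:\cE\to\cM$ add up to at most $1$. The geometric mean of the singular values is then at most $D^{-1/2}\leq1/\kappa$. By \eqref{eq:KL} and \eqref{eq:dim},
\[
\vrad\tSq\leq\frac{\vrad K}{\kappa}\leq\frac{4\sqrt2}{n}.
\]

For the second estimate we use Barvinok's moment argument \cite{Bar02}, as \cite{Ble06,KSZ} do, and give it in full. Let $W$ be a finite-dimensional $O(n)$-invariant space of continuous functions on $T$, with an orthonormal basis $(w_i)$. The function $\sum_iw_i^2$ does not depend on the basis, so it is invariant, and hence equal to its average $\dim W$. This has two consequences. First, $\|w\|_\infty^2\leq\dim W\cdot\|w\|_2^2$ for $w\in W$, by the Cauchy--Schwarz inequality. Second, if $F$ is a standard Gaussian vector of $\cM$, then each value $F(x,y)$ is a centered Gaussian variable of variance $D$.

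Take $k=2n$, and let $W$ consist of the restrictions to $T$ of the forms in $\RR[\x,\y]_{2k,2k}$. Then $F^k\in W$ and $\dim W\leq\binom{5n}{n}^2\leq(5e)^k$. Hence
\[
\EE\|F\|_\infty^{2k}\leq(5e)^k\int_T\EE\,F^{2k}\,\dd\sigma=(5e)^k(2k-1)!!\,D^k\leq(5ekD)^k,
\]
and so $\EE\|F\|_\infty\leq\sqrt{10enD}$. The gauge of $\tPos$ is at most $\|\cdot\|_\infty$. By \eqref{eq:urysohn}, \eqref{eq:kappa} and $D\geq26$,
\[
\vrad\tPos\geq\sqrt{\frac{D-2}{10enD}}\geq\sqrt{\frac{12}{130\,en}}>\frac1{6\sqrt n}.
\]
This completes the proof.
\qed

\subsection{Reverse H\"older inequality}\label{ssec:holder}
Although none of the proofs above needs it, the key inequality of \cite{KSZ} also follows from Lemma \ref{lem:trace}. In \cite[Proposition 4.10]{KSZ} the constant is $\sqrt6$ in general and $\sqrt3$ for symmetric forms, and it is shown there that no smaller constant than $\sqrt3$ works for all $n$.

\begin{proposition}
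Every bilinear form $g$ satisfies $\|g\|_4\leq\sqrt3\,\|g\|_2$.
\end{proposition}

\begin{proof}
We may take $g=x^TBy$ with $B\in\cU$ and $|B|=1$. Recall that a uniformly distributed unit vector $\theta\in\RR^m$ satisfies $\EE\langle v,\theta\rangle^4=3|v|^4/(m(m+2))$. Let $(x,y)$ have law $\sigma$. Given $x$, the vector $y$ is uniform on the unit sphere of $x^\perp$, so $\|g\|_4^4\leq3\,\EE|B^Tx|^4/(n^2-1)$.

Diagonalizing $BB^T$, write $|B^Tx|^2=\sum_i\lambda_i\langle v_i,x\rangle^2$ with unit vectors $v_i$ and weights $\lambda_i\geq0$ of sum $1$. By convexity, $\EE|B^Tx|^4\leq3/(n(n+2))$. Lemma \ref{lem:trace} gives $\|g\|_2^2\geq1/((n-1)(n+2))$. Altogether,
\[
\frac{\|g\|_4^4}{\|g\|_2^4}\leq9\,\frac{(n-1)(n+2)}{n(n+1)}<9.\qedhere
\]
\end{proof}

\end{document}
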